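\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ton}{T_{\rm onset}}
\newcommand{\TM}{T_{\rm MCT}}
\newcommand{\TS}{T_{\rm SF}}
\newcommand{\ES}{E_{\rm SF}}
\newcommand{\Eth}{E_{\rm th}}
\newcommand{\qs}{q_{\rm SF}}

\begin{document}

\title{Below the threshold from the ergodic phase:\\
exact bounds on gradient descent in spherical mixed $p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In spherical mixed $p$-spin models, gradient descent started from equilibrium slightly above the mode coupling temperature $\TM$ has been seen to end below the threshold energy. The evidence comes from numerical studies of particular mixtures, and no asymptotic solution is known in this regime.

We bound the final energy directly from the dynamical mean-field equations, with no aging ansatz. For every mixture and every initial temperature $T$ above the state following temperature $\TS$, we prove $E_\infty(T)\le(\TS/T)\ES$, where $\ES$ is the known final energy at $\TS$. This inequality and its refinements show that the onset temperature is strictly larger than $\TM$ in the (3+4)-spin model, in every sufficiently weak mixture around a pure model, and in every mixture of sufficiently close degrees. For distant degrees our lower bound on the onset temperature reaches $\sqrt e\,\TM$. We also prove, for every mixture, that above $\TM$ a persistent correlation with the initial condition requires a persistent response to it. This excludes all aging solutions that combine such a correlation with weak long-term memory, whatever their number of effective temperatures.
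\end{abstract}

\maketitle

\section{Introduction}

How deep a descent goes in a rough landscape depends on where it starts. In glass forming liquids, the energy of the inherent structure reached from an equilibrium configuration begins to decrease when the initial temperature $T$ falls below an onset value, which is higher than the mode coupling temperature $\TM$ \cite{SDS}. In optimization, the same question is whether a warm start that is cheap to produce can improve the outcome of gradient descent.

The solution of the pure spherical $p$-spin model \cite{CHS,CK93} gives a negative answer. All initial conditions with $T>\TM$ lead to the same threshold energy $\Eth$. The solution rests on two hypotheses \cite{CK95}: the correlation with any fixed time vanishes at late times (weak ergodicity breaking), and so does the response to a perturbation applied at any fixed time (weak long-term memory).

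Folena, Franz and Ricci-Tersenghi \cite{FFR} discovered that mixed models behave differently. They integrated the dynamical equations of the (3+4)-spin model and found energies below $\Eth$ in a range $\TM<T<\Ton$, together with signs that the initial condition is remembered. The final state can be computed only below a lower temperature $\TS$, where the initial state can be followed to zero temperature \cite{BFP,Sun,FFR}. Above $\TM$ they found no simple aging solution with memory, and they estimated $\Ton$ from a semi-empirical ansatz.

Further numerical work has supported these observations \cite{FFR21,FZ}. Two integration schemes now reach times of order $10^6$ \cite{LSD,CR}, and both find a positive limit for the correlation with the initial condition. Ref.~\cite{LSD} locates the loss of memory in five mixtures, at about $1.04\,\TM$ in the (3+4)-spin model. On the analytical side, Ref.~\cite{LCLR} classifies the aging solutions for random initial conditions, assuming ultrametricity and local equilibration, and leaves thermal initial conditions open. The rigorous energy bounds closest to ours are the bounding flows of Ref.~\cite{BGJ} and the proof that low temperature Langevin dynamics reaches the threshold in pure models \cite{Sellke}. They do not quantify the gain from a thermal start. To our knowledge the crossing of the threshold has not been derived analytically, nor has it been shown to occur in any general class of mixtures.

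We obtain three results, none of which assumes a form for the aging regime.
(1) The final energy of every mixture obeys an explicit upper bound, which is an equality at $\TS$.
(2) The inequality $\Ton>\TM$ holds in the model of Ref.~\cite{FFR} and in three infinite classes of models. In particular, an arbitrarily small admixture of any other degrees to a pure model produces an onset temperature.
(3) In no mixture can a persistent correlation with an initial condition at $T>\TM$ coexist with weak long-term memory.
We do not prove that the correlation does persist. That part of the picture remains numerical.

Sec.~\ref{sec:model} defines the model, and Sec.~\ref{sec:dyn} collects exact consequences of the dynamical equations. Sec.~\ref{sec:bound} contains the central argument and the general bound. Sec.~\ref{sec:onset} treats the onset temperature and Sec.~\ref{sec:memory} the memory of the initial condition. We conclude in Sec.~\ref{sec:disc}. The appendices contain the remaining proofs.

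\section{Model definition}
\label{sec:model}

The Hamiltonian is a centered Gaussian function on the sphere $\sum_i\sigma_i^2=N$, with covariance
\begin{equation*}
\overline{H[\sigma]H[\sigma']}=Nf\Big(\frac{\sigma\cdot\sigma'}{N}\Big),\qquad
f(q)=\frac12\sum_{p\ge2}a_pq^p .
\end{equation*}
Here $f$ is a polynomial of degree at least three and $a_p\ge0$. The model is mixed if at least two coefficients are positive. We write
\begin{equation*}
f_1=f'(1),\qquad f_2=f''(1),\qquad n=f_2/f_1>1 .
\end{equation*}
The mode coupling temperature and the threshold energy are
\begin{gather}
\TM^2=\sup_{0<q<1}\frac{(1-q)f'(q)}{q},\label{eq:TM}\\
\Eth=-\frac{f_1}{\sqrt{f_2}}-y_0f(1),\qquad y_0=\frac{n-1}{\sqrt{f_2}} .\label{eq:Eth}
\end{gather}
The state following solution becomes marginal at the overlap, initial temperature and energy \cite{FFR,LSD}
\begin{equation}
\begin{gathered}
\qs=\sqrt{1-\frac1n},\qquad \TS=\frac{f'(\qs)}{\qs\sqrt{f_2}},\\
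\ES=-\frac{f_1}{\sqrt{f_2}}-\frac{f(\qs)}{\TS}.
\end{gathered}
\label{eq:SF}
\end{equation}
Our proofs use Eqs.~(\ref{eq:TM})--(\ref{eq:SF}) only as definitions. The Cauchy--Schwarz inequality $f'(\qs)^2\le f_1f'(\qs^2)$ gives $\TS\le\TM$.

\section{Dynamical equations and their exact consequences}
\label{sec:dyn}

The system starts from equilibrium at a temperature $T=1/\beta$ above the static transition. This restriction is understood throughout, and it includes all $T>\TM$. It then follows the gradient flow $\dot\sigma=-\nabla H-\mu(t)\sigma$, where the radial reaction $\mu$ enforces the spherical constraint.

Let $C(t,t')=C(t',t)$ be the correlation and $R(t,t')$ the response, with $C(t,t)=R(t,t)=1$ and $R(t,t')=0$ for $t<t'$. Define
\begin{gather*}
m(t)=C(t,0),\qquad \Sigma(t,u)=f''(C(t,u))R(t,u),\\
\chi(t)=\int_0^t\!R(t,u)\,du,\quad
W(t)=\int_0^t\!R(t,u)f'(C(t,u))\,du,
\end{gather*}
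and the linear operator
\begin{equation*}
(G\psi)(t)=\dot\psi(t)+\mu(t)\psi(t)-\int_0^t\Sigma(t,u)\psi(u)\,du .
\end{equation*}
For $N\to\infty$ and $t\ge t'$ the dynamics obeys \cite{FP,BBM,FFR}
\begin{align}
GC(\cdot,t')(t)&=\int_0^{t'}\!f'(C(t,u))R(t',u)\,du\nonumber\\
&\quad+\beta f'(m(t))\,m(t'),\label{eq:C}\\
\partial_tR(t,t')&=-\mu(t)R(t,t')+\int_{t'}^t\!\Sigma(t,u)R(u,t')\,du,\label{eq:R}\\
\mu&=W+\int_0^t\!\Sigma(t,u)C(t,u)\,du+\beta mf'(m),\label{eq:mu}\\
E&=-W-\beta f(m).\label{eq:E}
\end{align}
We take these equations as our starting point; see Refs.~\cite{BDG,DS} for rigorous derivations in the Langevin case. Two properties are inherited from finite $N$. First, $C$ is a scalar product of unit vectors. Hence $C\le1$, and $f'(C)$ is a positive semidefinite kernel. Second, $\dot E=-|\dot\sigma|^2/N$. Hence the energy decreases to a finite limit $E_\infty(T)$, and by Cauchy--Schwarz
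\begin{equation}
2[1-C(t,t')]\le(t-t')\,[E(t')-E(t)] .\label{eq:diss}
\end{equation}
We define $\Ton\in[\TM,\infty]$ as the largest temperature such that $E_\infty(T)<\Eth$ for all $\TM<T<\Ton$.

Equation~(\ref{eq:R}) says that $R$ inverts $G$:
\begin{equation}
\psi(t)=R(t,0)\psi(0)+\int_0^tR(t,u)(G\psi)(u)\,du .\label{eq:inv}
\end{equation}
We will use the two equations
\begin{equation}
G\chi=1,\qquad Gm=\beta f'(m),\label{eq:two}
\end{equation}
of which the second is Eq.~(\ref{eq:C}) at $t'=0$. The next two lemmas are proved in App.~\ref{app:basic}.

\begin{lemma}\label{lem:pos}
$C(t,t')$ and $R(t,t')$ are positive for $t\ge t'$, and
\begin{align}
m(t)&=R(t,0)+\beta\int_0^tR(t,u)f'(m(u))\,du,\label{eq:m}\\
C(t,t')&=m(t)m(t')\nonumber\\
&\quad+\iint R(t,u)R(t',v)f'(C(u,v))\,du\,dv .\label{eq:rep}
\end{align}
In particular,
\begin{equation}
C(t,t')\ge m(t)m(t'),\qquad f_1\chi^2\ge1-m^2 .\label{eq:ellipse}
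\end{equation}
\end{lemma}

The second lemma is a quantitative form of the familiar fact that slow motion is unstable if $\mu$ stays below the marginal value $2\sqrt{f_2}$ \cite{CK93,Sellke}.

\begin{lemma}\label{lem:marg}
For each $0<\delta<1$ there is a number $L_\delta$, independent of the model, with the following property. If $Cf''(C)\ge A>0$ for all pairs of times in an interval of length $L_\delta/\sqrt A$, then $\mu>2(1-\delta)\sqrt A$ somewhere in that interval.
\end{lemma}

We now relate $\mu$ to the energy. The ratio $qf''(q)/f'(q)$ is the mean of $p-1$ with weights $pa_pq^p$. It is nondecreasing in $q$, so it is at most $n$. Equation~(\ref{eq:mu}) then gives $\mu\le(n+1)W+\beta mf'(m)$, that is,
\begin{equation}
-E\ge\frac{\mu}{n+1}+\beta\phi(m),\quad
\phi(m)=f(m)-\frac{mf'(m)}{n+1}.\label{eq:virial}
\end{equation}
The function $\phi$ is nonnegative and nondecreasing, since $(n+1)\phi'=nf'-mf''\ge0$. It vanishes identically only in pure models.

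By Eq.~(\ref{eq:diss}), $C\to1$ on late intervals of fixed length. Lemma~\ref{lem:marg} therefore gives $\limsup_{t\to\infty}\mu(t)\ge2\sqrt{f_2}$. It follows that, \emph{if $m(t)\ge m_*$ at all times}, then
\begin{equation}
-E_\infty\ge\Phi(m_*)\equiv\frac{2\sqrt{f_2}}{n+1}+\beta\phi(m_*).\label{eq:stay}
\end{equation}

\section{A bound on the asymptotic energy}
\label{sec:bound}

Equation~(\ref{eq:stay}) cannot be used alone, because we do not know whether the overlap stays large. We show that the overlap cannot fall until the energy has fallen, so that the energy is low in either case. The method is a comparison principle in the plane $(\chi,m)$. It is similar in spirit to Ref.~\cite{BGJ}, which works with the energy and the norm of the gradient.

\begin{proposition}\label{prop}
Let $0<m_*<1$, $\lambda>0$ and $\theta\ge0$ satisfy
\begin{gather}
\lambda m_*\le\beta(1-m_*)f'(m_*),\label{eq:c1}\\
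(1-q)f''(q)\ge\theta\,[f_1-f'(q)]\quad\text{for }m_*^2\le q\le1,\label{eq:c2}
\end{gather}
and define
\begin{equation*}
\Psi(m)=\beta f(m)+\frac{\lambda+(1-m)\,[\beta f'(m)+\theta f_1/\lambda]}{1+\theta}.
\end{equation*}
Then at least one of the following holds.

(A) There is a time $t$ such that $m>m_*$ on $[0,t]$ and
\begin{equation*}
m(t)\le\frac{f_1-\lambda^2}{f_1+\lambda^2},\qquad -E(t)\ge\Psi(m(t)).
\end{equation*}

(B) $m>m_*$ at all times, and $-E_\infty\ge\Phi(m_*)$.
\end{proposition}

\begin{proof}
Let $\Lambda=m+\lambda\chi$. Since $\mu(0)=\beta f_1$, we have $\Lambda(0)=1$ and $\dot\Lambda(0)=\lambda>0$. Let $t\in(0,\infty]$ be the first time at which $\Lambda$ returns to 1.

Up to and including that time, $m>m_*$. Otherwise, at the first time with $m=m_*$ we would have $\chi\ge(1-m_*)/\lambda$. Equations~(\ref{eq:m}) and (\ref{eq:c1}) would then give
\begin{equation*}
m_*>\beta f'(m_*)\chi\ge\beta f'(m_*)\frac{1-m_*}{\lambda}\ge m_* ,
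\end{equation*}
a contradiction. If $t=\infty$, Eq.~(\ref{eq:stay}) gives (B).

Suppose that $t$ is finite. Then $\chi=(1-m)/\lambda>0$ at time $t$, and $f_1\chi^2\ge1-m^2$ gives the upper bound on $m(t)$. Moreover $\dot\Lambda(t)\le0$, while $\Lambda\ge1$ at earlier times and $\Sigma\ge0$. By Eq.~(\ref{eq:two}),
\begin{equation}
\beta f'(m)+\lambda=(G\Lambda)(t)\le\mu-\int_0^t\Sigma(t,u)\,du .\label{eq:touch}
\end{equation}
By Eq.~(\ref{eq:mu}), the right-hand side is
\begin{equation}
\mu-\int\Sigma=W+\beta mf'(m)-\int R\,(1-C)f''(C).\label{eq:g}
\end{equation}
In the last integral $C\ge m_*^2$, by Eq.~(\ref{eq:ellipse}). Condition (\ref{eq:c2}) shows that this integral is at least $\theta(f_1\chi-W)$. Hence
\begin{equation*}
(1+\theta)W\ge\lambda+\beta(1-m)f'(m)+\theta f_1\chi .
\end{equation*}
Inserting $\chi=(1-m)/\lambda$ and using Eq.~(\ref{eq:E}) gives (A).
\end{proof}

The simplest choice of parameters gives a bound for all models.

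\begin{theorem}\label{th:gen}
For every $f$ and every $T\ge\TS$,
\begin{equation}
E_\infty(T)\le\frac{\TS}{T}\,\ES .\label{eq:main}
\end{equation}
If the overlap $m$ ever reaches $\qs$, the energy has reached the right-hand side by that time. Moreover,
\begin{equation}
\Ton\ge\TS\,\frac{\ES}{\Eth}.\label{eq:crit}
\end{equation}
\end{theorem}

\begin{proof}
Take $m_*=\qs$ and $\theta=0$, and choose $\lambda$ to make (\ref{eq:c1}) an equality. Then $\Psi'=\beta(1-m)f''\ge0$. In case (A),
\begin{equation*}
-E(t)\ge\Psi(\qs)=\beta\Big[\frac{f'(\qs)}{n\,\qs}+f(\qs)\Big]=-\frac{\TS}{T}\ES .
\end{equation*}
For case (B), define
\begin{equation}
E_*(T)=-\frac{f_1}{\sqrt{f_2}}-\beta f(\qs),\label{eq:Estar}
\end{equation}
which is at most $(\TS/T)\ES$. Substituting Eq.~(\ref{eq:SF}) in Eq.~(\ref{eq:stay}) gives
\begin{equation}
\Phi(\qs)=-E_*+\Big(1-\frac{\TS}{T}\Big)\frac{\qs^2\sqrt{f_2}}{n+1}\ge-E_* .\label{eq:Phi}
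\end{equation}
This proves Eq.~(\ref{eq:main}), and Eq.~(\ref{eq:crit}) follows. If $m$ reaches $\qs$, we are in case (A).
\end{proof}

The ratio $\ES/\Eth$ has a simple form. Let $k$ take the value $p-1$ with probability $pa_p/(2f_1)$, so that $f'(q)=f_1\langle q^k\rangle$ and $\langle k\rangle=n$. Equations~(\ref{eq:Eth}) and (\ref{eq:SF}) give
\begin{equation}
\frac{\ES}{\Eth}=\frac{\langle z\omega\rangle}{\langle z\rangle\langle\omega\rangle},\quad
z=\qs^{\,k-n},\quad\omega=1+\frac{n-1}{k+1}.\label{eq:cov}
\end{equation}
Both $z$ and $\omega$ decrease with $k$, so the ratio exceeds one in every mixed model. The bound (\ref{eq:main}) thus stays below threshold for some range of temperatures beyond the end of state following. It remains to see when such a range extends past $\TM$.

\section{An onset temperature in the ergodic phase}
\label{sec:onset}

\subsection{The (3+4)-spin model}

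For $f(q)=(q^3+q^4)/2$ one has $\TM\simeq0.805166$ and $\Eth=-71/42\simeq-1.69048$. Equation~(\ref{eq:crit}) falls just short of $\TM$, but Proposition~\ref{prop} with $\theta>0$ is enough (App.~\ref{app:34}).

\begin{theorem}\label{th:34}
In the (3+4)-spin model, for $0.8\le T\le0.807$,
\begin{equation*}
E_\infty(T)\le-0.8596-\frac{0.6707}{T}<\Eth .
\end{equation*}
In particular $\Ton\ge0.807>\TM$.
\end{theorem}

\subsection{Weak mixtures}

Fix $p\ge3$ and a probability vector $(w_s)$ on finitely many degrees $s\ge2$, $s\ne p$. Consider
\begin{equation}
f(q)=(1-\epsilon)\frac{q^p}{p}+\epsilon\sum_sw_s\frac{q^s}{s}.\label{eq:weak}
\end{equation}
Up to the choice of energy unit, this is the most general way to perturb a pure model by mixing. For small $\epsilon$ the bound (\ref{eq:main}) can be improved to the energy $E_*$ of Eq.~(\ref{eq:Estar}).

\begin{theorem}\label{th:weak}
Fix $K>0$. As $\epsilon\to0$, uniformly for $\TS\le T\le\TS+K\epsilon$,
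\begin{equation}
E_\infty(T)\le E_*(T)+o(\epsilon).\label{eq:sharp}
\end{equation}
Consequently,
\begin{equation}
\frac{\Ton}{\TM}\ge1+\epsilon\sum_sw_s\gamma_{ps}+o(\epsilon),\label{eq:first}
\end{equation}
where
\begin{equation*}
\gamma_{ps}=(1-z_s)\Big(\frac{1+z_s}{2}-\frac ps\Big),\quad
z_s=\Big(\frac{p-2}{p-1}\Big)^{\frac{s-p}{2}} .
\end{equation*}
The coefficient $\gamma_{ps}$ is strictly positive for every $s\ne p$.
\end{theorem}

The proof is in App.~\ref{app:weak}. The mechanism is a bottleneck: a trajectory that passes through $m\simeq\qs$ spends a long time there, and its energy relaxes to $E_*$ meanwhile. Since $E_*-\Eth=y_0f(1)-\beta f(\qs)$, this energy is below threshold for
\begin{equation}
T<T_1\equiv\frac{f(\qs)}{y_0f(1)} .\label{eq:T1}
\end{equation}
The right-hand side of Eq.~(\ref{eq:first}) is the expansion of $T_1/\TM$. The semi-empirical estimate of Ref.~\cite{FFR} is $\qs^{\,p_0}/y_0$, where $p_0$ is the lowest degree. In Eq.~(\ref{eq:T1}) that power is replaced by its average over the mixture.

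\subsection{Close degrees}

If the degrees are close in ratio, Eq.~(\ref{eq:crit}) suffices with no condition on the weights (App.~\ref{app:close}). Let $V=\langle k^2\rangle/n^2-1$.

\begin{theorem}\label{th:close}
There is an absolute constant $c>0$ such that every mixed model whose degrees lie in an interval $[p,(1+c)p]$ satisfies
\begin{equation*}
\Ton\ge(1+V/9)\,\TM>\TM .
\end{equation*}
\end{theorem}

This includes all mixtures of the degrees $p$ and $p+1$ with $p\ge1/c$.

\subsection{Distant degrees}

The temperature windows found so far are narrow. They become wide when one degree is much larger than the others. Fix a mixture $f_0$, whose value of Eq.~(\ref{eq:TM}) we call $T_0^2$, and a number $b>0$. For $f=f_0+bq^s$ and $s\to\infty$,
\begin{equation}
\Eth\to-2\sqrt b-\frac{f_0(1)}{\sqrt b},\quad
\TM^2\to\max\Big\{T_0^2,\frac be\Big\}.\label{eq:lim}
\end{equation}

\begin{theorem}\label{th:far}
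As $s\to\infty$, uniformly for bounded $\beta$,
\begin{equation*}
E_\infty(T)\le-2\sqrt b-\beta f_0(1)+o(1).
\end{equation*}
Hence $\liminf\Ton\ge\sqrt b$. If $T_0^2\le b/e$, then $\liminf\Ton/\TM\ge\sqrt e$.
\end{theorem}

The proof is in App.~\ref{app:far}. The $s$-spin term reaches its own threshold after a vanishing displacement, while the other terms still have their equilibrium energy $-\beta f_0(1)$. The value $\sqrt b$ is also the limit of the estimate of Ref.~\cite{FFR}, which is therefore a true lower bound in this limit.

\section{Where the memory is stored}
\label{sec:memory}

The aging solutions with memory considered in Refs.~\cite{BFP,FFR} have $m(t)\to q_{12}>0$ but retain weak long-term memory, so that $R(t,0)\to0$. In the (3+4)-spin model, the solution with one effective temperature ceases to exist below $\TM$, and a search for solutions with more temperatures failed \cite{FFR}. Above $\TM$ such a search must fail in every model.

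\begin{theorem}\label{th:mem}
For every $f$ and every $T>\TM$,
\begin{equation*}
\liminf_{t\to\infty}C(t,0)>0\quad\Longrightarrow\quad\limsup_{t\to\infty}R(t,0)>0 .
\end{equation*}
\end{theorem}

The proof (App.~\ref{app:mem}) considers the largest squared cosine $r$ between the initial condition and a positive combination of late configurations. If the response to early times vanishes, the overlap has to be sustained by the late configurations alone. This requires $r\le\beta^2(1-r)f'(r)$, which has no positive solution above $\TM$.

The persistent correlation reported in Refs.~\cite{LSD,CR} therefore implies that a perturbation applied at the start of the quench is never completely forgotten. In Ref.~\cite{FFR} the small size of the response to early times was taken as a hint against this mechanism. The response may be small, but it cannot tend to zero.

\section{Discussion and perspectives}
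\label{sec:disc}

Relaxation below the threshold can be derived from the dynamical equations without solving the aging regime. The argument uses the positivity of the response, the decrease of the energy, and the fact that $m$ and $\chi$ obey equations with the same linear operator. It bounds the final energy of every mixture, and it establishes an onset temperature in the ergodic phase for the classes of Sec.~\ref{sec:onset}. By Theorem~\ref{th:weak}, the absence of an onset in the pure model is unstable to every direction of mixing.

Our energy bounds are one-sided. They do not show that $E_\infty=\Eth$ at high temperature, and for some mixtures this equality is not expected \cite{LCLR}. They do not locate $\Ton$ exactly: in the (3+4)-spin model we prove $\Ton\ge1.002\,\TM$, while the numerical transition is near $1.04\,\TM$ \cite{LSD}. Nor do we claim that $\Ton>\TM$ for every mixture.

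The main open problem is to prove that the overlap with an initial condition at $T>\TM$ stays positive in these models. Theorem~\ref{th:mem} shows what a solution must contain. The early times keep a nonzero weight in the memory integrals, so they cannot be dropped when one writes the asymptotic equations.

\appendix

\section{Positivity and marginality}
\label{app:basic}

The positivity of $C$ and $R$ and the Catalan expansion of the response are standard for random initial conditions \cite{DGM}. We give the arguments in our setting.

\emph{Proof of Lemma~\ref{lem:pos}.}
Equation~(\ref{eq:m}) follows from Eqs.~(\ref{eq:inv}) and (\ref{eq:two}). The right-hand side of Eq.~(\ref{eq:rep}) is symmetric and equals 1 at $t=t'=0$. Applying $G$ to it gives the right-hand side of Eq.~(\ref{eq:C}). Its difference $D$ from $C$ is therefore symmetric, vanishes at the origin, and satisfies
\begin{equation*}
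\partial_tD(t,t')=-\mu(t)D(t,t')+\int_0^t\Sigma(t,u)D(u,t')\,du
\end{equation*}
for $t\ge t'$. The derivative of $D(t,t)$ is twice this expression at $t'=t$. Gronwall's inequality for $\max_{u,v\le t}|D(u,v)|$ gives $D=0$.

Write $R(t,t')=\hat R(t,t')\exp(-\int_{t'}^t\mu)$. Then $\hat R(t,t)=1$ and
\begin{equation}
\partial_t\hat R(t,t')=\int_{t'}^tf''(C(t,u))\hat R(t,u)\hat R(u,t')\,du .\label{eq:hat}
\end{equation}
As long as $C\ge0$, this gives $\hat R\ge1$. Equations~(\ref{eq:m}) and (\ref{eq:rep}) then give $m>0$ and $C(t,t')\ge m(t)m(t')>0$. Hence $C$ has no first zero. The second inequality in (\ref{eq:ellipse}) is Eq.~(\ref{eq:rep}) at $t=t'$, with $f'(C)\le f_1$. \hfill$\square$

\emph{Proof of Lemma~\ref{lem:marg}.}
Suppose that $f''(C)\ge A$ and $\mu\le\bar\mu$ on an interval $I$. All terms in the iterative solution of Eq.~(\ref{eq:hat}) increase with $f''(C)$. For the constant value $A$ they sum to $\sum_jA^j\tau^{2j}/[j!(j+1)!]$, where $\tau=t-t'$. Thus, for $t'<t$ in $I$,
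\begin{equation}
R(t,t')\ge e^{-\bar\mu\tau}\,\frac{I_1(2\sqrt A\,\tau)}{\sqrt A\,\tau},\label{eq:bessel}
\end{equation}
where $I_1$ is the modified Bessel function. The integral of the right-hand side over $\tau>0$ equals $1/\sqrt A$ for $\bar\mu=2\sqrt A$, and it diverges for smaller $\bar\mu$.

Choose $L_\delta$ so that $\int_0^{L_\delta}e^{-2(1-\delta)x}I_1(2x)\,dx/x>2$. Suppose that $\mu\le2(1-\delta)\sqrt A$ on the whole interval of the lemma. At its right endpoint $t$, Eqs.~(\ref{eq:mu}) and (\ref{eq:bessel}) give $\mu(t)\ge A\int_IR(t,u)\,du>2\sqrt A$, a contradiction. \hfill$\square$

\section{The (3+4)-spin model}
\label{app:34}

Here $f_1=7/2$, $f_2=9$ and $n=18/7$. The temperatures of Theorem~\ref{th:34} have $1.239\le\beta\le1.25$. We apply Proposition~\ref{prop} with
\begin{equation*}
m_*=0.765,\qquad\lambda=2/3,\qquad\theta=3/5 .
\end{equation*}
Condition (\ref{eq:c1}) holds because
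\begin{equation*}
\beta(1-m_*)\frac{f'(m_*)}{m_*}\ge1.239\times0.235\times2.31795>0.674 .
\end{equation*}
Since $f_1-f'(q)=(1-q)(3.5+3.5q+2q^2)$, condition (\ref{eq:c2}) reads $4.8q^2+0.9q\ge2.1$. This holds for $q\ge0.58$, and $m_*^2>0.585$.

In case (A) we have $0.765<m\le55/71<0.775$, and
\begin{gather*}
1.6\,\Psi(m)=\tfrac23+3.15\,(1-m)+\beta P(m),\\
P(m)=1.5m^2+1.3m^3-1.2m^4 .
\end{gather*}
On $[0.765,0.775]$,
\begin{equation*}
P'\le3(0.775)+3.9(0.775)^2-4.8(0.765)^3<2.52 .
\end{equation*}
So $\beta P'<3.15$ and $\Psi$ is decreasing there. With $P(0.775)>1.07316$ we obtain
\begin{equation}
-E_\infty\ge\Psi(0.775)>0.8596+0.6707\,\beta .\label{eq:num}
\end{equation}

In case (B),
\begin{equation*}
\Phi(m_*)=1.68+\beta\,(0.08m_*^3-0.06m_*^4)>1.6989 .
\end{equation*}
The right-hand side of Eq.~(\ref{eq:num}) is smaller than $1.698$, so that bound on $-E_\infty$ holds in both cases. It is larger than $1.6905>71/42$ for $\beta\ge1.239$. This proves Theorem~\ref{th:34}.

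\section{Weak mixtures}
\label{app:weak}

We prove Theorem~\ref{th:weak}. In the model (\ref{eq:weak}), $f_1=1$ and $f_2=n$. Constants may depend on $p$, $(w_s)$ and $K$.

\subsection{The bottleneck}

Define
\begin{equation*}
U(m)=\sqrt{1-m^2}+\beta f(m),\quad
\rho(m)=\frac{m}{\beta f'(m)\sqrt{1-m^2}} .
\end{equation*}
Then $U(\qs)=-E_*$ and $\rho(\qs)=T/\TS=1+O(\epsilon)$. Also,
\begin{equation*}
\qs\,(\log\rho)'(\qs)=n-\frac{\qs f''(\qs)}{f'(\qs)}=O(\epsilon).
\end{equation*}
On the interval $J=[\qs-\sqrt\epsilon,\qs]$ we therefore have $\rho=1+O(\epsilon)$ and $U'=\beta f'\,(1-\rho)=O(\epsilon)$. Both $\phi$ and $\phi'$ are $O(\epsilon)$ as well. With Eq.~(\ref{eq:Phi}), it follows that on $J$
\begin{equation}
U=-E_*+O(\epsilon^{3/2}),\qquad\Phi\ge-E_*-O(\epsilon^{3/2}).\label{eq:flat}
\end{equation}
If $m$ never reaches the lower end of $J$, Eqs.~(\ref{eq:stay}) and (\ref{eq:flat}) prove Eq.~(\ref{eq:sharp}). Otherwise, let $t_1<t_2$ be the first times at which $m$ reaches the upper and the lower end.

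Call $t\in[t_1,t_2]$ a record time if $m(t)=\min_{u\le t}m(u)$. At such a time $m\in J$, and Eq.~(\ref{eq:m}) gives $m\ge\beta f'(m)\chi$. Together with Eq.~(\ref{eq:ellipse}), this yields
\begin{equation}
0\le\chi-\sqrt{1-m^2}\le(\rho-1)\sqrt{1-m^2}=O(\epsilon).\label{eq:pinch}
\end{equation}
Since $W\le\chi$ and $t_2$ is a record time, $E(t_2)\ge E_*-O(\epsilon)$. Theorem~\ref{th:gen} gives $E(t_1)\le E_*+O(\epsilon)$. Hence
\begin{equation}
E=E_*+O(\epsilon)\quad\text{on }[t_1,t_2].\label{eq:plateau}
\end{equation}

At a record time, Eqs.~(\ref{eq:two}), (\ref{eq:g}) and (\ref{eq:pinch}) give
\begin{align*}
\dot m&\ge\beta f'(m)-m\Big(\mu-\int\Sigma\Big)\\
&\ge\beta(1-m^2)f'(m)-m\chi\\
&=m\big(\sqrt{1-m^2}/\rho-\chi\big)\ge-O(\epsilon).
\end{align*}
The running minimum of $m$ decreases by $\sqrt\epsilon$ between $t_1$ and $t_2$. Its derivative vanishes outside the set of record times and equals $\dot m$ almost everywhere on it. This set thus has measure at least a constant times $\epsilon^{-1/2}$.

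\subsection{The energy at a quiet time}

Fix $0<\delta<1/2$, and a length $L$ to be chosen in terms of $\delta$. By Eq.~(\ref{eq:plateau}),
\begin{equation*}
\int_{t_1+L}^{t_2}[E(t-L)-E(t)]\,dt\le L\,[E(t_1)-E(t_2)]=O(L\epsilon).
\end{equation*}
For small $\epsilon$ there is therefore a record time $t\ge t_1+L$ with $E(t-L)-E(t)=O(L\epsilon^{3/2})$. We evaluate $m$, $\chi$ and $W$ at this time. By Eq.~(\ref{eq:diss}),
\begin{equation}
1-C(u,v)=O(L^2\epsilon^{3/2}),\quad u,v\in I=[t-L,t].\label{eq:quiet}
\end{equation}

On $I$ we have $\mu\le-(n+1)E=2\sqrt n+O(\epsilon)$, by Eqs.~(\ref{eq:virial}), (\ref{eq:plateau}) and (\ref{eq:Phi}). We apply Eq.~(\ref{eq:bessel}) with $A\to n$ and $\bar\mu\to2\sqrt n$. The integral of its right-hand side over $I$ tends to $n^{-1/2}$ when $\epsilon\to0$ and then $L\to\infty$. By Eq.~(\ref{eq:pinch}), $\chi$ has the same limit. We can thus fix $L$ so that, for all small $\epsilon$,
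\begin{equation}
\int_IR(t,u)\,du\ge(1-\delta)\chi .\label{eq:weight}
\end{equation}

Let $d(u,v)=1-f'(C(u,v))\ge0$. The kernel $f'(C)$ is positive semidefinite with unit diagonal, so $\sqrt d$ obeys the triangle inequality. This implies
\begin{equation}
d(u,v)\ge(1-\delta)\,d(t,v)-d(u,t)/\delta .\label{eq:tri}
\end{equation}
By Eq.~(\ref{eq:rep}),
\begin{equation*}
\chi^2-(1-m^2)=\iint R(t,u)R(t,v)\,d(u,v)\,du\,dv .
\end{equation*}
This integral is at least twice its restriction to $u\in I$, minus its restriction to $u,v\in I$. We use Eqs.~(\ref{eq:quiet})--(\ref{eq:tri}) and $\int R(t,v)d(t,v)\,dv=\chi-W$ to get
\begin{equation*}
\chi^2-(1-m^2)\ge2(1-\delta)^2\chi\,(\chi-W)-o(\epsilon).
\end{equation*}
The left-hand side is at most $2\chi(\chi-\sqrt{1-m^2})$. With Eq.~(\ref{eq:pinch}) we conclude that
\begin{equation*}
W\ge\sqrt{1-m^2}-O(\delta\epsilon)-o(\epsilon).
\end{equation*}
Hence $-E(t)\ge U(m)-O(\delta\epsilon)-o(\epsilon)$. Since $\delta$ is arbitrary, Eq.~(\ref{eq:flat}) gives Eq.~(\ref{eq:sharp}).

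\subsection{Expansion of the temperatures}

Let $\bar T$ be the common value of $\TM$, $\TS$ and $T_1$ at $\epsilon=0$. In that case the maximum in Eq.~(\ref{eq:TM}) is unique and nondegenerate, at $\bar q=(p-2)/(p-1)$. Therefore
\begin{equation*}
\log\frac{\TM}{\bar T}=\frac\epsilon2\sum_sw_s(z_s^2-1)+O(\epsilon^2).
\end{equation*}
Next, $\TS$ is the value of $\sqrt{1-m^2}f'(m)/m$ at $m=\qs=\sqrt{\bar q}+O(\epsilon)$. For $\epsilon=0$ this function is stationary at $\sqrt{\bar q}$, so
\begin{equation*}
\log\frac{\TS}{\bar T}=\epsilon\sum_sw_s(z_s-1)+O(\epsilon^2).
\end{equation*}
Finally, $T_1/\TS=h(\qs)/h(1)$, where $h(m)=f(m)/[mf'(m)]$ is constant for $\epsilon=0$. This gives
\begin{equation*}
\log\frac{T_1}{\TS}=\epsilon\sum_sw_s(z_s-1)\Big(\frac ps-1\Big)+O(\epsilon^2).
\end{equation*}
The three expansions combine into $\log(T_1/\TM)=\epsilon\sum_sw_s\gamma_{ps}+O(\epsilon^2)$. Since $E_*-\Eth=f(\qs)(1/T_1-1/T)$, Eq.~(\ref{eq:sharp}) with $K$ large enough implies $\Ton\ge T_1-o(\epsilon)$. This is Eq.~(\ref{eq:first}).

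It remains to check the sign. Write $z_s=e^{-\ell(s-p)}$ with $\ell=\frac12\log\frac{p-1}{p-2}$, and note that $\ell p\le p/(2p-4)\le3/2$. Since $(1-x)e^{-x}\ge-e^{-2}$,
\begin{equation*}
\frac{d}{ds}\big[s(1+z_s)\big]=1+e^{\ell p}(1-\ell s)e^{-\ell s}\ge1-e^{-1/2}>0 .
\end{equation*}
So $s(1+z_s)-2p$ has the sign of $s-p$. The same is true of $1-z_s$, and hence $\gamma_{ps}>0$.

\section{Close degrees}
\label{app:close}

We prove Theorem~\ref{th:close}. All implicit constants are absolute. Let $x=k/n-1$, so that $\langle x\rangle=0$, $\langle x^2\rangle=V$ and $x=O(c)$. The model has at least two degrees, so $1/n=O(c)$.

As smooth functions of $x$ on its range, the variables of Eq.~(\ref{eq:cov}) satisfy
\begin{align*}
z&=1+O(c),& dz/dx&=-\tfrac12+O(c),\\
\omega&=2+O(c),& d\omega/dx&=-1+O(c).
\end{align*}
A covariance is half the mean product of the increments between two independent copies of $x$. Hence ${\rm Cov}(z,\omega)=[\frac12+O(c)]V$ and ${\rm Var}\,z=[\frac14+O(c)]V$. With $F(q)=(1-q)f'(q)/q$, we obtain
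\begin{gather*}
\frac{\ES}{\Eth}=1+\big[\tfrac14+O(c)\big]V,\\
\frac{F(\qs^2)}{\TS^2}=\frac{\langle z^2\rangle}{\langle z\rangle^2}=1+\big[\tfrac14+O(c)\big]V .
\end{gather*}

To compare $F(\qs^2)$ with $\TM^2=\max F$, set $q=e^{-\xi/n}$. Then
\begin{equation*}
\log(F/f_1)=\log(e^{\xi/n}-1)-\xi+\log\langle e^{-\xi x}\rangle .
\end{equation*}
Each term $(1-q)q^{k-1}$ of $F$ is unimodal with its peak at $\xi=1+O(c)$. The maximum of $F$ lies in the same range, and so does the point $q=\qs^2$. In this range the second derivative of $\log F$ with respect to $\xi$ is $-1+O(c)$. At $q=\qs^2$ the derivatives of the first two terms cancel, and that of the third is $O(V)$. Thus $\TM^2/F(\qs^2)=1+O(V^2)$.

It follows that $\TM/\TS=1+[\frac18+O(c)]V$. Equation~(\ref{eq:crit}) gives $\Ton/\TM\ge1+[\frac18+O(c)]V$, which proves the theorem for small $c$.

\section{Distant degrees}
\label{app:far}

For $f=f_0+bq^s$ we have $f_1\sim bs$, $f_2\sim bs^2$ and $n\sim s$, which gives the limit of $\Eth$ in Eq.~(\ref{eq:lim}). In Eq.~(\ref{eq:TM}), the term $bs(1-q)q^{s-2}$ has a maximum tending to $b/e$. It vanishes as $s\to\infty$ except near $q=1$, where the term from $f_0$ is small. This gives the limit of $\TM$.

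To prove Theorem~\ref{th:far}, let $B=2\sqrt b+\beta f_0(1)$. If $E(s^{-1/2})\le-B$ we are done. Otherwise, since $E(0)\le0$, the energy drops by at most $B$ on $[0,s^{-1/2}]$. By Eq.~(\ref{eq:diss}), $m=1-O(s^{-1/2})$ on this interval.

Fix $0<\delta<1$ and let $A=(1-\delta)f_2$. The interval contains of order $\sqrt s$ disjoint windows of length $L_\delta/\sqrt A=O(1/s)$. In one of them the energy drops by $O(s^{-1/2})$, so that $1-C=O(s^{-3/2})$ there. For large $s$, $Cf''(C)\ge f_2C^{s-1}\ge A$ in this window.

Lemma~\ref{lem:marg} gives a time in the window at which $\mu\ge2(1-\delta)^{3/2}\sqrt{f_2}$. At that time
\begin{equation*}
\phi(m)=f_0(m)-\frac{mf_0'(m)}{n+1}+bm^s\Big(1-\frac{s}{n+1}\Big)
\end{equation*}
equals $f_0(1)+o(1)$. Equation~(\ref{eq:virial}) then gives
\begin{equation*}
-E_\infty\ge2(1-\delta)^{3/2}\sqrt b+\beta f_0(1)-o(1).
\end{equation*}
Since $\delta$ is arbitrary, the energy bound follows. Comparing it with Eq.~(\ref{eq:lim}) gives the statements on $\Ton$.

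\section{Response to the initial condition}
\label{app:mem}

We prove Theorem~\ref{th:mem}. Suppose that $\liminf m>0$ and $R(t,0)\to0$. We show that $T\le\TM$. By Lemma~\ref{lem:pos}, $\underline m=\inf_tm(t)$ is positive.

Represent the correlation as $C(t,u)=x_t\cdot x_u$, with unit vectors $x_t$ in a Hilbert space. Let $\mathcal K_\tau$ be the closed convex cone generated by $\{x_t:t\ge\tau\}$. Let $P_\tau$ be the projection of $x_0$ on this cone, and set $r_\tau=|P_\tau|^2$. The projection satisfies
\begin{gather}
\sqrt{r_\tau}=\sup_{0\ne y\in\mathcal K_\tau}\frac{y\cdot x_0}{|y|},\label{eq:cone1}\\
m(u)\le x_u\cdot P_\tau\quad\text{for }u\ge\tau .\label{eq:cone2}
\end{gather}
As $\tau\to\infty$, $r_\tau$ decreases to a limit $r\ge\underline m^2>0$.

Take $\tau'>\tau$ and a finite convex combination $y=\sum_i\pi_ix_{t_i}$ with all $t_i\ge\tau'$. Set $\zeta=y\cdot x_0$ and $\bar R(u)=\sum_i\pi_iR(t_i,u)\ge0$. By Lemma~\ref{lem:pos},
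\begin{gather}
\zeta=\bar R(0)+\beta\int_0^\infty\bar R(u)f'(m(u))\,du,\label{eq:zeta}\\
|y|^2-\zeta^2=\iint\bar R(u)\bar R(v)f'(C(u,v))\,du\,dv .\label{eq:norm}
\end{gather}
We split the integral in Eq.~(\ref{eq:zeta}) at $u=\tau$.

For the early part, note that for $t\ge u$ the function $R(t,0)$ obeys the same linear equation as $R(t,u)$, with the additional source $\int_0^u\Sigma(t,v)R(v,0)\,dv\ge0$. Hence $R(t,0)\ge R(t,u)R(u,0)$. The sum of $\bar R(0)$ and the early part is therefore at most
\begin{equation*}
\eta=\Big[1+\beta f_1\int_0^\tau\frac{du}{R(u,0)}\Big]\sup_{t\ge\tau'}R(t,0).
\end{equation*}

For the late part we use Eq.~(\ref{eq:cone2}), and then the Cauchy--Schwarz inequality for the positive semidefinite kernel $f'(x\cdot x')$:
\begin{align*}
\int_\tau^\infty\bar R(u)f'(m(u))\,du
&\le\int_\tau^\infty\bar R(u)f'(x_u\cdot P_\tau)\,du\\
&\le\sqrt{f'(r_\tau)\,(|y|^2-\zeta^2)} .
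\end{align*}
In the last step we also used that the integrand of Eq.~(\ref{eq:norm}) is nonnegative, so that restricting it to $u,v\ge\tau$ cannot increase the integral.

Divide Eq.~(\ref{eq:zeta}) by $|y|\ge\zeta\ge\underline m$, and let $\zeta/|y|$ approach the supremum in Eq.~(\ref{eq:cone1}) for the cone $\mathcal K_{\tau'}$. We obtain
\begin{equation*}
\sqrt{r_{\tau'}}\le\frac{\eta}{\underline m}+\beta\sqrt{f'(r_\tau)(1-r_{\tau'})} .
\end{equation*}
Let $\tau'\to\infty$, so that $\eta\to0$, and then let $\tau\to\infty$. The result is $r\le\beta^2(1-r)f'(r)$ with $r>0$. By Eq.~(\ref{eq:TM}), $T\le\TM$.

\begin{thebibliography}{99}
\bibitem{SDS} S.~Sastry, P.~G.~Debenedetti and F.~H.~Stillinger, Nature \textbf{393}, 554 (1998).
\bibitem{CHS} A.~Crisanti, H.~Horner and H.-J.~Sommers, Z. Phys. B \textbf{92}, 257 (1993).
\bibitem{CK93} L.~F.~Cugliandolo and J.~Kurchan, Phys. Rev. Lett. \textbf{71}, 173 (1993).
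\bibitem{CK95} L.~F.~Cugliandolo and J.~Kurchan, Philos. Mag. B \textbf{71}, 501 (1995).
\bibitem{FFR} G.~Folena, S.~Franz and F.~Ricci-Tersenghi, Phys. Rev. X \textbf{10}, 031045 (2020), arXiv:1903.01421.
\bibitem{BFP} A.~Barrat, S.~Franz and G.~Parisi, J. Phys. A \textbf{30}, 5593 (1997).
\bibitem{Sun} Y.~Sun, A.~Crisanti, F.~Krzakala, L.~Leuzzi and L.~Zdeborov\'a, J. Stat. Mech. P07002 (2012).
\bibitem{FFR21} G.~Folena, S.~Franz and F.~Ricci-Tersenghi, J. Stat. Mech. 033302 (2021), arXiv:2007.07776.
\bibitem{FZ} G.~Folena and F.~Zamponi, SciPost Phys. \textbf{15}, 109 (2023), arXiv:2303.00026.
\bibitem{LSD} J.~Lang, S.~Sachdev and S.~Diehl, Phys. Rev. Lett. \textbf{135}, 247101 (2025), arXiv:2504.06849.
\bibitem{CR} V.~Citro and F.~Ricci-Tersenghi, Phys. Rev. Lett. \textbf{135}, 247102 (2025), arXiv:2504.12367.
\bibitem{LCLR} J.~Lang, V.~Citro, L.~Leuzzi and F.~Ricci-Tersenghi, arXiv:2608.20623 (2026).
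\bibitem{BGJ} G.~Ben~Arous, R.~Gheissari and A.~Jagannath, Commun. Math. Phys. \textbf{373}, 1011 (2020), arXiv:1808.00929.
\bibitem{Sellke} M.~Sellke, Commun. Pure Appl. Math. \textbf{77}, 4065 (2024), arXiv:2305.07956.
\bibitem{FP} S.~Franz and G.~Parisi, J. Phys. I France \textbf{5}, 1401 (1995).
\bibitem{BBM} A.~Barrat, R.~Burioni and M.~M\'ezard, J. Phys. A \textbf{29}, L81 (1996).
\bibitem{BDG} G.~Ben~Arous, A.~Dembo and A.~Guionnet, Probab. Theory Relat. Fields \textbf{136}, 619 (2006).
\bibitem{DS} A.~Dembo and E.~Subag, arXiv:2503.23342 (2025).
\bibitem{DGM} A.~Dembo, A.~Guionnet and C.~Mazza, arXiv:math/0609546 (2006).
\end{thebibliography}

\end{document}
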